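\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Difference sets and the intersection covolume of cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avraham-Re'em, Bj\"orklund and Cullman proved that the intersection covolume of a locally integrable cross section is at least its intensity, and that the two agree exactly when the return times sets are cosets of one lattice. We give a short, self-contained proof. The intersection covolume is the intensity of the difference set of two independent return times sets, even when this difference set is not discrete. Both parts of the theorem then follow from the fact that \(B^{-1}A\) contains a translate of \(A\).
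\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simple proof of the main theorem of Avraham-Re'em, Bj\"orklund and Cullman~\cite{ABC}, which concerns cross sections of probability preserving actions of a locally compact second countable (lcsc) unimodular group. Building on the intersection spaces of Bj\"orklund, Hartnick and Karasik~\cite{BHK}, they attach to a cross section a number, its \emph{intersection covolume}, and show that this number detects lattices. We prove the theorem in the same generality, with no assumption of ergodicity, freeness or separation. The proof includes the existence and uniqueness of the measure by which the intersection covolume is defined.

\subsection{Cross sections and their intensity}

Let \(G\) be an lcsc unimodular group with Haar measure \(m_G\), and let \(X\) be a {\bf Borel \(G\)-space}, that is, a standard Borel space with a jointly Borel action of \(G\). We call a Borel set \(Y\subseteq X\) a {\bf cross section} if all the {\bf return times sets}
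\[Y_x\coloneqq\{g\in G:g.x\in Y\},\quad x\in X,\]
are nonempty and locally finite.\footnote{In \cite[\S5]{ABC} the set \(G.Y\) is only required to be conull. One then replaces \(X\) by this invariant Borel set.} Fix a Borel function \(w:G\to(0,+\infty)\) with \(m_G(w)=1\). The {\bf transverse measure} of a \(\sigma\)-finite \(G\)-invariant measure \(\mu\) on \(X\) is the measure on \(Y\) given by
\begin{equation}\label{eq:transverse}
\mu_Y(u)\coloneqq\int_X\sum_{g\in Y_x}w(g)\,u(g.x)\,d\mu(x),\qquad u:Y\to[0,+\infty]\text{ Borel}.
\end{equation}
Any other nonnegative weight of integral one gives the same measure (Lemma~\ref{lem:campbell}). The {\bf intensity} of \(Y\) is \(\iota_\mu(Y)\coloneqq\mu_Y(Y)\), and when it is finite \(Y\) is called {\bf locally integrable}.

\subsection{Intersection covolume and lattices}

Suppose that \(\mu\) is a probability measure and that \(Y\) is locally integrable. Under the diagonal action, the {\bf intersection space}
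\[Y^{[2]}\coloneqq G.(Y\times Y)=\{(x,x')\in X\times X:Y_x\cap Y_{x'}\neq\emptyset\}\]
has \(Y\times Y\) as a cross section. Exactly one \(\sigma\)-finite \(G\)-invariant measure \(\mu^{[2]}\) on \(Y^{[2]}\) has transverse measure \(\mu_Y\otimes\mu_Y\) (Proposition~\ref{prop:formula}). Its total mass is the {\bf intersection covolume}
\[I_\mu(Y)\coloneqq\mu^{[2]}\big(Y^{[2]}\big).\]

A {\bf lattice} is a discrete subgroup \(\Gamma<G\) for which the action \(g.\Gamma t=\Gamma tg^{-1}\) on \(\Gamma\backslash G\) preserves a probability measure \(m_{\Gamma\backslash G}\), necessarily unique. The singleton \(\{\Gamma\}\) is a cross section of \(\Gamma\backslash G\), and the return times set of a coset is that coset itself. Thus a {\bf transverse \(G\)-factor} \((X,\mu,Y)\to(\Gamma\backslash G,m_{\Gamma\backslash G},\{\Gamma\})\), in the sense of~\cite{ABC}, is a Borel map \(\phi:X\to\Gamma\backslash G\) such that \(\phi_*\mu=m_{\Gamma\backslash G}\), for each \(g\in G\) one has \(\phi(g.x)=g.\phi(x)\) almost everywhere, and
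\[Y_x=\phi(x)\text{ as subsets of }G,\text{ for }\mu\text{-a.e. }x\in X.\]

\begin{mainthm}[Avraham-Re'em--Bj\"orklund--Cullman]\label{thm:main}
Let \(Y\) be a locally integrable cross section of a probability preserving \(G\)-space \((X,\mu)\). Then
\[I_\mu(Y)\geq\iota_\mu(Y).\]
Equality holds if and only if \((X,\mu,Y)\) admits a transverse \(G\)-factor onto \((\Gamma\backslash G,m_{\Gamma\backslash G},\{\Gamma\})\) for some lattice \(\Gamma<G\).
\end{mainthm}

The version for intersection spaces of all orders, \cite[Proposition~8.1 and Theorem~8.2]{ABC}, comes from the same argument; see Section~\ref{sct:higher}.

\subsection{Difference sets}

Write \(|S|_w\coloneqq\sum_{g\in S}w(g)\) for a countable set \(S\subseteq G\). Our proof consists in comparing the two formulas
\begin{equation}\label{eq:two}
\iota_\mu(Y)=\int_X|Y_x|_w\,d\mu(x)\qquad\text{and}\qquad I_\mu(Y)=\int_X\int_X\big|Y_{x'}^{-1}Y_x\big|_w\,d\mu(x)\,d\mu(x').
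\end{equation}
The difference set \(Y_{x'}^{-1}Y_x\) contains a left translate of \(Y_x\), which gives the inequality. Equality means that it contains nothing else, and this is an identity of sets from which one reads off the lattice.

The second formula in \eqref{eq:two} is known under discreteness assumptions. For suitably separated cross sections it is a case of the restriction in stages theorem of~\cite{BHK}. In \cite[Proposition~6.2]{ABC} it is proved when all the sets \(Y_{x'}^{-1}Y_x\) are locally finite, and it is used there for a finiteness criterion. In~\cite{ABC2} it serves as the definition of \(I_\mu(Y)\) for doubly separated cross sections. The change of variables in our Proposition~\ref{prop:formula} is the one used in \cite[Proposition~6.2]{ABC}. What we add is that this computation needs the difference sets only to be countable, which they always are; that it constructs \(\mu^{[2]}\) rather than presupposing it; and that it yields Theorem~\ref{thm:main} directly.

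In~\cite{ABC}, the measure \(\mu^{[2]}\) is obtained from a general transverse correspondence, which rests on injective covers and on the equivalence between the Mecke equation and invariance under the orbit relation. The theorem is then derived from an equivariant Voronoi tessellation scheme and a higher order Kac's lemma, together with results that transfer null sets and factor maps between \(X\) and \(Y\). None of these is needed here. Besides Fubini's theorem, we use the Lusin--Novikov theorem for measurability, and the classical Campbell theorem, whose short proof is included.

\section{General preliminaries}

All test functions are Borel with values in \([0,+\infty]\), and \(\mu(F)\) stands for \(\int F\,d\mu\). Return times sets are countable, as \(G\) is \(\sigma\)-compact, and they satisfy
\begin{equation}\label{eq:equiv}
Y_{t.x}=Y_xt^{-1},\qquad t\in G,\ x\in X.
\end{equation}
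We quote the following from \cite[Theorem~(18.10)]{Kechris}.

\begin{thm}[Lusin--Novikov]\label{thm:LN}
Let \(A,B\) be standard Borel spaces, and let \(R\subseteq A\times B\) be a Borel set whose sections \(R_a\), \(a\in A\), are countable. Then \(R\) is a countable union of graphs of Borel maps, each defined on a Borel subset of \(A\).
\end{thm}

In particular, the projection of \(R\) to \(A\) is Borel. The graphs can be made disjoint, so \(a\mapsto\sum_{b\in R_a}F(a,b)\) is Borel for every test function \(F\) on \(R\). This accounts for the measurability of every sum in this paper. The theorem also provides, for each cross section \(Y\) of \(X\), a {\bf selector}: a Borel map \(s:X\to G\) with \(s(x)\in Y_x\) for all \(x\).

\section{Campbell theorem and its converse}

The two lemmas of this section are standard Palm theory, going back to Mecke~\cite{Mecke}; see \cite{Last} and \cite[\S4]{ABC}. Let \(Y\) be a cross section of a Borel \(G\)-space \(X\). The {\bf periodization} of a test function \(f\) on \(G\times Y\) is
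\[\widehat f(x)\coloneqq\sum_{g\in Y_x}f(g,g.x),\qquad x\in X.\]

\begin{lem}[Campbell theorem]\label{lem:campbell}
If \(\mu\) is a \(\sigma\)-finite \(G\)-invariant measure on \(X\), then for every \(f\),
\[\mu\big(\widehat f\,\big)=\int_Y\int_Gf(g,y)\,dm_G(g)\,d\mu_Y(y).\]
\end{lem}

\begin{proof}
Insert the factor \(1=\int_Gw(gt)\,dm_G(t)\). Then, for each \(t\), replace \(x\) by \(t.x\) and use \eqref{eq:equiv}:
\begin{align*}
\mu\big(\widehat f\,\big)
&=\int_G\int_X\sum_{g\in Y_x}w(gt)f(g,g.x)\,d\mu(x)\,dm_G(t)\\
&=\int_G\int_X\sum_{k\in Y_x}w(k)f(kt^{-1},k.x)\,d\mu(x)\,dm_G(t).
\end{align*}
By unimodularity, \(t\mapsto kt^{-1}\) preserves \(m_G\). Integrating first in \(t\) therefore gives \eqref{eq:transverse} for the function \(u(y)=\int_Gf(g,y)\,dm_G(g)\).
\end{proof}

Taking \(f(g,y)=w(h^{-1}g)u(y)\), we obtain for every \(h\in G\) that
\begin{equation}\label{eq:translate}
\int_X\sum_{k\in Y_x}w(h^{-1}k)\,u(k.x)\,d\mu(x)=\mu_Y(u),\quad\text{and so}\quad\int_X\big|h^{-1}Y_x\big|_w\,d\mu(x)=\iota_\mu(Y).
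\end{equation}

\begin{lem}\label{lem:converse}
Let \(\nu\) be a finite measure on \(Y\). At most one Borel measure \(\lambda\) on \(X\) satisfies
\[\lambda\big(\widehat f\,\big)=m_G\otimes\nu(f)\quad\text{for every }f.\]
Such a measure is \(\sigma\)-finite and \(G\)-invariant, and its transverse measure is \(\nu\).
\end{lem}

\begin{proof}
Every test function \(F\) on \(X\) is a periodization: if \(s\) is a selector, then \(F=\widehat f\) for
\[f(g,y)\coloneqq F(g^{-1}.y)\cdot\mathbf 1_{\{g=s(g^{-1}.y)\}}.\]
This gives uniqueness. It also gives invariance, because by \eqref{eq:equiv} the function \(x\mapsto\widehat f(t.x)\) is the periodization of \((g,y)\mapsto f(gt^{-1},y)\), which has the same integral as \(f\). Finally, the choice \(f(g,y)=w(g)u(y)\) shows that \(\lambda_Y=\nu\). For \(u=1\) it shows that the strictly positive function \(x\mapsto|Y_x|_w\) is \(\lambda\)-integrable, so \(\lambda\) is \(\sigma\)-finite.
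\end{proof}

\section{A formula for the intersection measure}

We allow the two factors of the intersection space to be different, so that higher orders are covered as well. Let \(X,X'\) be Borel \(G\)-spaces with \(\sigma\)-finite invariant measures \(\mu,\mu'\) and cross sections \(Y,Y'\) of finite intensity. By Theorem~\ref{thm:LN}, the set
\[Z\coloneqq G.(Y\times Y')=\{(x,x')\in X\times X':Y_x\cap Y'_{x'}\neq\emptyset\}\]
is Borel. For the diagonal action it has the cross section \(Y\times Y'\), with return times sets \(Y_x\cap Y'_{x'}\). By \eqref{eq:equiv}, for all \((x,x')\in X\times X'\),
\[D(x,x')\coloneqq\{g\in G:(g.x,x')\in Z\}=(Y'_{x'})^{-1}Y_x.\]
These sets are the countable sections of a Borel subset of \((X\times X')\times G\).

\begin{prop}\label{prop:formula}
There is exactly one \(\sigma\)-finite \(G\)-invariant measure \(\lambda\) on \(Z\) with transverse measure \(\mu_Y\otimes\mu'_{Y'}\). It is given by
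\begin{equation}\label{eq:formula}
\lambda(F)=\int_{X'}\int_X\sum_{g\in D(x,x')}w(g)\,F(g.x,x')\,d\mu(x)\,d\mu'(x').
\end{equation}
\end{prop}

\begin{proof}
Define a Borel measure \(\lambda\) on \(Z\) by \eqref{eq:formula}. By Lemmas~\ref{lem:campbell} and~\ref{lem:converse}, applied to \(Z\), it suffices to show that \(\lambda(\widehat f\,)=m_G\otimes\mu_Y\otimes\mu'_{Y'}(f)\) for every test function \(f\) on \(G\times Y\times Y'\).

The substitution \(k=hg\) is a bijection from the pairs \((g,h)\) with \(h\in Y_{g.x}\cap Y'_{x'}\) onto the pairs \((k,h)\in Y_x\times Y'_{x'}\). Therefore
\[\sum_{g\in D(x,x')}w(g)\,\widehat f(g.x,x')=\sum_{h\in Y'_{x'}}\sum_{k\in Y_x}w(h^{-1}k)\,f(h,k.x,h.x').\]
Integrating in \(x\) by \eqref{eq:translate}, and then in \(x'\) by Lemma~\ref{lem:campbell}, we get
\[\lambda\big(\widehat f\,\big)=\int_{X'}\sum_{h\in Y'_{x'}}\int_Yf(h,y,h.x')\,d\mu_Y(y)\,d\mu'(x')=m_G\otimes\mu_Y\otimes\mu'_{Y'}(f).\qedhere\]
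\end{proof}

When the two factors coincide, \((Z,\lambda)=(Y^{[2]},\mu^{[2]})\), and \(F=1\) gives the formula for \(I_\mu(Y)\) in \eqref{eq:two}.

\section{The basic inequality and the case of equality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a selector \(s\). Since \(s(x')^{-1}Y_x\subseteq Y_{x'}^{-1}Y_x\), formula \eqref{eq:two} and the identity \eqref{eq:translate} with \(h=s(x')\) give
\[I_\mu(Y)=\iota_\mu(Y)+\int_X\int_X\big|\,Y_{x'}^{-1}Y_x\setminus s(x')^{-1}Y_x\,\big|_w\,d\mu(x)\,d\mu(x').\]
This proves the inequality. As \(\iota_\mu(Y)\) is finite and \(w\) is strictly positive, equality holds if and only if \(Y_{x'}^{-1}Y_x=s(x')^{-1}Y_x\) for almost every pair. In terms of the locally finite sets \(P_x\coloneqq Y_xs(x)^{-1}\), this reads
\begin{equation}\label{eq:absorb}
P_{x'}^{-1}P_x=P_x\quad\text{for }\mu\otimes\mu\text{-a.e. }(x,x').
\end{equation}

Suppose there is a transverse \(G\)-factor onto \((\Gamma\backslash G,m_{\Gamma\backslash G},\{\Gamma\})\). Then almost every \(Y_x\) is a right coset of \(\Gamma\). Hence \(P_x=\Gamma\) almost everywhere, and \eqref{eq:absorb} holds.

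Conversely, assume \eqref{eq:absorb}. Applying it to both \((x,x')\) and \((x',x)\), we find that for almost every pair,
\[P_x=P_{x'}^{-1}P_x=\big(P_x^{-1}P_{x'}\big)^{-1}=P_{x'}^{-1}.\]
By Fubini's theorem we can fix \(x'\) so that this holds for almost every \(x\). Thus \(P_x\) is almost everywhere equal to a single nonempty locally finite set \(\Gamma\). Now \eqref{eq:absorb} says that \(\Gamma^{-1}\Gamma=\Gamma\), so \(\Gamma\) is a discrete subgroup. The Borel map
\[\phi:X\longrightarrow\Gamma\backslash G,\qquad\phi(x)\coloneqq\Gamma s(x),\]
satisfies \(\phi(x)=Y_x\) almost everywhere. By \eqref{eq:equiv} and the invariance of \(\mu\), for each \(g\in G\) we have
\[\phi(g.x)=Y_{g.x}=Y_xg^{-1}=g.\phi(x)\quad\text{for }\mu\text{-a.e. }x.\]
Therefore \(\phi_*\mu\) is an invariant probability measure on \(\Gamma\backslash G\). So \(\Gamma\) is a lattice, \(\phi_*\mu=m_{\Gamma\backslash G}\), and \(\phi\) is the required transverse \(G\)-factor.
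\end{proof}

\subsection{Higher orders}\label{sct:higher}

Let \((X,\mu,Y)\) be as in Theorem~\ref{thm:main}, and for \(r\geq1\) put \(Y^{[r]}\coloneqq G.Y^r\subseteq X^r\). Start from \(\mu^{[1]}=\mu\) and apply Proposition~\ref{prop:formula} inductively, with \((X',\mu',Y')=(Y^{[r]},\mu^{[r]},Y^r)\) and \(Z=Y^{[r+1]}\). This produces, for every \(r\), the unique \(\sigma\)-finite invariant measure \(\mu^{[r]}\) on \(Y^{[r]}\) with transverse measure \(\mu_Y^{\otimes r}\). Let \(I^r_\mu(Y)\) be its total mass, so that \(I^1_\mu(Y)=1\) and \(I^2_\mu(Y)=I_\mu(Y)\).

\begin{thm}[{\cite[Proposition~8.1 and Theorem~8.2]{ABC}}]
For all \(r\geq1\) one has \(I^{r+1}_\mu(Y)\geq\iota_\mu(Y)\cdot I^r_\mu(Y)\). If \(I^{r+1}_\mu(Y)=\iota_\mu(Y)^r\) for one \(r\geq1\), then a transverse \(G\)-factor as in Theorem~\ref{thm:main} exists. If such a factor exists, then \(I^{r+1}_\mu(Y)=\iota_\mu(Y)^r\) for all \(r\geq1\).
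\end{thm}

\begin{proof}
For \(z=(z_1,\dotsc,z_r)\in Y^{[r]}\) let \(Q_z\coloneqq Y_{z_1}\cap\dotsm\cap Y_{z_r}\), which is nonempty. By \eqref{eq:formula},
\[I^{r+1}_\mu(Y)=\int_{Y^{[r]}}\int_X\big|Q_z^{-1}Y_x\big|_w\,d\mu(x)\,d\mu^{[r]}(z).\]
For any \(h\in Q_z\) we have \(Q_z^{-1}Y_x\supseteq h^{-1}Y_x\), so the inner integral is at least \(\iota_\mu(Y)\) by \eqref{eq:translate}. This proves the inequality, and by iteration \(I^{r+1}_\mu(Y)\geq\iota_\mu(Y)^{r-1}I_\mu(Y)\). Since \(0<\iota_\mu(Y)<+\infty\), the equality \(I^{r+1}_\mu(Y)=\iota_\mu(Y)^r\) forces \(I_\mu(Y)=\iota_\mu(Y)\), and Theorem~\ref{thm:main} provides the factor.

Suppose now that the factor exists, and let \(X_o\) be the invariant conull set of those \(x\) for which \(Y_x\) is a right coset of \(\Gamma\). It is Borel, being the zero set of \(x\mapsto|Y_x\mathbin{\triangle}\Gamma s(x)|_w\). We have \(z_1\in X_o\) for \(\mu^{[r]}\)-a.e.\ \(z\); this is clear for \(r=1\), and follows from \eqref{eq:formula} for \(r\geq2\). For such \(z\) and \(h\in Q_z\) we have \(Q_z\subseteq Y_{z_1}=\Gamma h\), and hence
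\[h^{-1}Y_x\subseteq Q_z^{-1}Y_x\subseteq h^{-1}\Gamma Y_x=h^{-1}Y_x\quad\text{for all }x\in X_o.\]
The inner integral is then equal to \(\iota_\mu(Y)\). Thus \(I^{r+1}_\mu(Y)=\iota_\mu(Y)\cdot I^r_\mu(Y)\) for all \(r\), and the claim follows by induction.
\end{proof}

\end{document}
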